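\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\UGB{UGB}
\DeclareMathOperator\lcm{lcm}

\begin{document}

\title[Graver bases of shifted numerical monoids]{Graver bases of shifted numerical monoids with any number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Graver basis of a numerical monoid consists of the relations among its generators that contain no smaller relation. Howard and O'Neill described the Graver basis of $M_n=\langle n,n+r_1,\ldots,n+r_k\rangle$ for large $n$ when $k=2$. We solve this problem for every $k$. Once $n>2k^2r_k^2$, membership in the Graver basis is decided by a finite list that depends only on a residue class of $n$. From that point on, the size of the basis is a quasipolynomial of degree $k-1$, with an explicit period and leading coefficient. We also show that the size of the universal Gr\"obner basis has order $n^2$ for every $k\ge3$.
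\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A trade of a numerical monoid is an integer linear relation among its generators, and the Graver basis is the set of trades that cannot be split into two trades without cancellation. In integer programming, this set certifies optimality in the associated knapsack problem for every linear objective and every right hand side \cite{graver}. In commutative algebra, it contains every reduced Gr\"obner basis of the associated toric ideal \cite{sturmfels}. In combinatorics, its elements are the primitive partition identities with prescribed parts \cite{dgs}. Graver bases tend to be large, and explicit descriptions are rare.

Fix integers $0=r_0<r_1<\cdots<r_k$. This paper concerns the Graver bases of the shifted monoids
$$M_n=\langle n+r_0,\,n+r_1,\ldots,n+r_k\rangle .$$
The Betti numbers of $M_n$ are eventually periodic in $n$ \cite{vu}, and for $n>r_k^2$ there is an explicit bijection between the minimal presentations of $M_n$ and those of $M_{n+r_k}$ \cite{minpres}. The Graver basis, on the other hand, grows with $n$. Howard and O'Neill \cite{ho} determined it for large $n$ when there are three generators, and found that its size is eventually quasilinear. Their analysis takes place in a lattice of rank two, where the length-preserving trades are the multiples of a single vector. To our knowledge, the problem has remained open for four or more generators.

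We solve it for all $k$. Theorem~\ref{t:graver} shows that when $n>2k^2r_k^2$, one can decide whether a trade is in the Graver basis from its coordinate sum, its entries truncated at $\pm2r_k$, and the residue of $n$ modulo $\lcm_{a<b}(r_b-r_a)$. Theorem~\ref{t:count} deduces that, in the same range, the size of the Graver basis is a quasipolynomial of degree exactly $k-1$, and gives its leading coefficient. For instance, the Graver basis of $\langle n,n+1,\ldots,n+k\rangle$ has
$$\frac{2^k}{k!\,(k-1)!}\,n^{k-1}+O(n^{k-2})$$
elements. Remark~\ref{r:compare} compares these statements with earlier work.

Two applications follow. Corollary~\ref{c:extremal} shows that shifted families have Graver bases of the largest possible order for their number of generators. Theorem~\ref{t:ugb} shows that their universal Gr\"obner bases grow only quadratically, however many generators there are. Thus, for $k\ge4$, the minimal presentations, the universal Gr\"obner basis and the Graver basis of $M_n$ have three different orders of growth: $1$, $n^2$ and $n^{k-1}$.

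\section{Background}\label{sec:background}

We first fix terminology and record two classical tools. Let $\NN=\{0,1,2,\ldots\}$, and let $e_0,\ldots,e_k$ be the standard basis of $\ZZ^{k+1}$.

\begin{defn}\label{d:trade}
Let $M=\langle m_0,\ldots,m_k\rangle\subset\NN$ be the additive monoid generated by positive integers $m_0<\cdots<m_k$ with greatest common divisor $1$. A \emph{factorization} of $\beta\in M$ is a vector $u\in\NN^{k+1}$ with $\sum m_iu_i=\beta$. A \emph{trade} is a vector $z\in\ZZ^{k+1}$ with $\sum m_iz_i=0$. Its positive and negative parts $z^+$ and $z^-$ are factorizations of the same element. The \emph{length} of any vector $z$ is $\ell(z)=\sum z_i$.
\end{defn}

\begin{defn}\label{d:graver}
For $y,z\in\ZZ^{k+1}$, write $y\sqsubseteq z$ if each $y_i$ lies weakly between $0$ and $z_i$. A nonzero trade $z$ is \emph{primitive} if $0$ and $z$ are the only trades $y\sqsubseteq z$. The \emph{Graver basis} $\Gr(M)$ is the set of primitive trades. As in \cite{ho}, we count $z$ and $-z$ separately.
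\end{defn}

The first tool is Lambert's reordering argument \cite{lambert}; see also \cite{dgs}.

\begin{lemma}\label{l:lambert}
A nonempty list of nonzero integers in $[-B,B]$ with sum zero has a nonempty sublist with sum zero and at most $2B$ terms.
\end{lemma}

\begin{proof}
Order the list by choosing a negative term next when the current partial sum is positive, and a positive term otherwise. All partial sums then lie in $[1-B,B]$. If there are more than $2B$ terms, two of the first $2B+1$ partial sums agree, and we take the terms between them.
\end{proof}

The second follows by partial fractions from the generating function $\prod_j q^{c_j}/(1-q^{c_j})$, which is a constant plus a proper rational function; see \cite[Sections~4.1 and~4.4]{stanley}.

\begin{thm}\label{t:denumerant}
Fix positive integers $c_1,\ldots,c_t$. For $T\ge1$, the number of positive integer solutions of $c_1x_1+\cdots+c_tx_t=T$ is given, on each residue class modulo $\lcm(c_1,\ldots,c_t)$, by a polynomial in $T$ of degree less than $t$. If $t\ge2$ and $\gcd(c_1,\ldots,c_t)=1$, this number is
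$$\frac{T^{t-1}}{(t-1)!\,c_1\cdots c_t}+O(T^{t-2}).$$
\end{thm}

\subsection*{Notation}
From now on, $k\ge2$ and $0=r_0<r_1<\cdots<r_k$ are fixed. Put $r=(r_0,\ldots,r_k)$ and
$$w=r_k,\qquad d=\gcd(r_1,\ldots,r_k),\qquad \rho=\lcm_{a<b}(r_b-r_a),\qquad N=2k^2w^2.$$
We only consider shifts $n$ coprime to $d$. Implied constants depend only on $r$.

A vector $z\in\ZZ^{k+1}$ is a trade of $M_n$ exactly when $n\ell(z)+r\cdot z=0$. In particular, the length of every trade is a multiple of $d$. For any real number $c$, the trade condition can be rewritten as
\begin{equation}\label{eq:trade}
\sum_{i=0}^k(c-r_i)z_i=(n+c)\,\ell(z).
\end{equation}
Trades of length zero are called \emph{homogeneous}. They are the same for every $n$.

\section{Trades for large shifts}\label{sec:large}

This section contains the two facts on which Theorem~\ref{t:graver} rests. Lemma~\ref{l:signs} restricts the signs of the large entries of a primitive trade, and Proposition~\ref{p:lift} shows that the only obstruction to splitting off a trade of intermediate length is a congruence.

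\begin{defn}\label{d:profile}
Let $z\in\ZZ^{k+1}$. An index $i$ is \emph{heavy} for $z$ if $|z_i|\ge2w$, and \emph{light} otherwise. The \emph{profile} $\bar z$ is given by
$$\bar z_i=\max\bigl(-2w,\min(z_i,2w)\bigr).$$
If $z$ has at least two heavy indices, let $g(z)$ be the greatest common divisor of the differences $r_b-r_a$ with $a$ and $b$ heavy. We call $z$ \emph{reduced} if there is no nonzero homogeneous trade $y\sqsubseteq z$.
\end{defn}

Note that $z$ and $\bar z$ have the same heavy indices. Moreover, $g(z)=g(\bar z)$ divides $\rho$ and is at most $w$.

\begin{lemma}\label{l:reduced}
For every nonzero homogeneous trade $h$, there is a nonzero homogeneous trade $y\sqsubseteq h$ with all entries in $[-2w,2w]$. Consequently, a vector $z$ is reduced if and only if $\bar z$ is.
\end{lemma}

\begin{proof}
Write $h$ as a sum of vectors $e_a-e_b$ with $h_a>0>h_b$, and apply Lemma~\ref{l:lambert} to the corresponding list of differences $r_a-r_b$.
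\end{proof}

\begin{lemma}\label{l:signs}
Suppose $n>N$, and let $z$ be a reduced trade of $M_n$ with $\ell(z)>0$.
\begin{enumerate}[(a)]
\item If $a$ and $b$ are heavy and $z_a>0>z_b$, then $a<b$.
\item Every nonzero trade $y\sqsubseteq z$ has positive length.
\end{enumerate}
\end{lemma}

\begin{proof}
For indices $a<b<c$, the vector
\begin{equation}\label{eq:circuit}
(r_c-r_b)e_a-(r_c-r_a)e_b+(r_b-r_a)e_c
\end{equation}
is a homogeneous trade with entries in $[-w,w]$. Since $z$ is reduced, its heavy entries, read from left to right, change sign at most once. We can therefore choose an index $j$ and a sign $\varepsilon=\pm1$ with $\varepsilon(r_j-r_i)z_i\ge0$ for every heavy $i$.

Let $y\sqsubseteq z$ be a trade, and apply \eqref{eq:trade} with $c=r_j$. After multiplying by $\varepsilon$, the heavy terms are nonnegative, the term $i=j$ vanishes, and each remaining term is at least $-2w^2$. Hence
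$$\varepsilon(n+r_j)\ell(y)\ge-2kw^2>-n,$$
and so the integer $\varepsilon\ell(y)$ is nonnegative. Taking $y=z$ shows $\varepsilon=1$, which gives (a). Part (b) follows because $z$ is reduced.
\end{proof}

The next decomposition is the northwest corner rule for transportation problems. We use it both to locate large entries and, in Section~\ref{sec:graver}, to count.

\begin{defn}\label{d:matching}
Given $x\in\ZZ^{k+1}$, form two lists. The first contains each index $i$ exactly $x_i^+$ times, in increasing order. The second contains each index $i$ exactly $x_i^-$ times, in decreasing order. Set aside the first $|\ell(x)|$ terms of the longer list, and match the remaining terms of the two lists in order. This gives the \emph{matched form}
\begin{equation}\label{eq:matched}
x=u+\sum_{(a,b)\in C}x_{ab}(e_a-e_b),
\end{equation}
where $u\sqsubseteq x$ records the terms set aside, $C$ is the set of matched pairs, and $x_{ab}\ge1$ is the number of times $(a,b)$ occurs. We call $(u,C)$ the \emph{type} of $x$.
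\end{defn}

The first matched pair uses two indices, and each new pair uses at least one new index. So if $x$ is supported on a set of $t\ge1$ indices, then $|C|\le t-1$. In particular, $|C|\le k$. Also, replacing the $x_{ab}$ by arbitrary positive integers keeps both lists sorted. The vectors of a given type therefore correspond bijectively to the tuples $(x_{ab})_{(a,b)\in C}$ of positive integers.

\begin{lemma}\label{l:pair}
If $z$ is a trade of $M_n$ with $\ell(z)>0$, then there are indices $a<b$ with
$$\min(z_a,-z_b)\ge\frac{n\,\ell(z)}{k(r_b-r_a)}.$$
If $n>N$, then $a$ and $b$ are heavy.
\end{lemma}

\begin{proof}
In the matched form \eqref{eq:matched} of $z$ we have $u\in\NN^{k+1}$, so
$$\sum_{(a,b)\in C}(r_b-r_a)x_{ab}=n\ell(z)+r\cdot u\ge n\ell(z).$$
One of the at most $k$ terms on the left is at least $n\ell(z)/k$. For that term, $a<b$ and $\min(z_a,-z_b)\ge x_{ab}$. The last claim holds because $N/(kw)\ge2w$.
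\end{proof}

\begin{prop}\label{p:lift}
Suppose $n>N$. Let $z$ be a trade of $M_n$, let $m$ be an integer with $0<m<\ell(z)$, and let $a$ be any heavy index. There is a trade $y\sqsubseteq z$ of length $m$ if and only if some vector $y'\sqsubseteq z$ supported on the light indices satisfies
\begin{equation}\label{eq:congruence}
(n+r_a)m+\sum_i(r_i-r_a)y_i'\equiv0\pmod{g(z)}.
\end{equation}
\end{prop}

\begin{proof}
The numbers $r_i$ with $i$ heavy are all congruent modulo $g(z)$, so \eqref{eq:congruence} does not depend on the choice of $a$. If $y$ exists, then \eqref{eq:trade} with $c=r_a$ shows that its restriction to the light indices of $z$ satisfies \eqref{eq:congruence}.

Conversely, suppose $y'$ is given. Choose $a<b$ as in Lemma~\ref{l:pair}, and put $D=r_b-r_a$ and $\theta=m/\ell(z)$. We will round $\theta z$ to a trade.

For light $i$, set $y_i=y_i'$. For heavy $i\ne a,b$, the interval between $0$ and $z_i$ has length at least $2w\ge2D$ and contains $\theta z_i$. It therefore contains an integer within distance $w$ of $\theta z_i$ in every residue class modulo $D$. Now $g(z)$ is the greatest common divisor of $D$ and the numbers $r_i-r_a$ for these $i$. By \eqref{eq:congruence}, we can choose such integers $y_i$ so that
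$$(n+r_a)m+\sum_{i\ne a,b}(r_i-r_a)y_i=-Dy_b$$
for some integer $y_b$. Finally, choose $y_a$ so that $\ell(y)=m$. By \eqref{eq:trade}, the vector $y$ is a trade. To prove $y\sqsubseteq z$, it remains to check the coordinates $a$ and $b$.

The real vector $v=y-\theta z$ satisfies $\ell(v)=0$ and $r\cdot v=0$, and $|v_i|\le2w$ for $i\ne a,b$. Solving for the other two coordinates gives
$$Dv_a=\sum_{i\ne a,b}(r_i-r_b)v_i,\qquad Dv_b=\sum_{i\ne a,b}(r_a-r_i)v_i.$$
Thus $|v_a|$ and $|v_b|$ are at most $2(k-1)w^2/D$. On the other hand, $\theta$ and $1-\theta$ are both at least $1/\ell(z)$. For $i\in\{a,b\}$, the distance from $\theta z_i$ to each of $0$ and $z_i$ is therefore at least
$$\frac{|z_i|}{\ell(z)}\ge\frac{n}{kD}>\frac{2kw^2}{D}.$$
So $y_i$ lies between $0$ and $z_i$, as required.
\end{proof}

\section{Graver bases}\label{sec:graver}

We now describe $\Gr(M_n)$ by a finite list, and then use the list to count its elements.

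\begin{defn}\label{d:admissible}
Let $L$ be a positive integer, and let $p\in\ZZ^{k+1}$ have entries in $[-2w,2w]$. The pair $(L,p)$ is \emph{admissible for $n$} if the following hold.
\begin{enumerate}[(i)]
\item Both $2w$ and $-2w$ occur in $p$, and every entry $2w$ precedes every entry $-2w$.
\item The vector $p$ is reduced.
\item With $z=p$, the congruence \eqref{eq:congruence} has no solution with $0<m<L$ and with $y'\sqsubseteq p$ supported on the light indices.
\end{enumerate}
\end{defn}

Taking $m=g(p)$ and $y'=0$ in (iii) shows that
\begin{equation}\label{eq:length}
L\le g(p)\le w.
\end{equation}
Hence there are finitely many admissible pairs. Since $g(p)$ divides $\rho$, they depend only on $n$ modulo $\rho$.

\begin{thm}\label{t:graver}
Suppose $n>2k^2r_k^2$, and let $z$ be a nonzero trade of $M_n$.
\begin{enumerate}[(a)]
\item If $\ell(z)=0$, then $z$ is primitive if and only if it is $\sqsubseteq$-minimal among the nonzero homogeneous trades. These minimal trades form a finite set independent of $n$.
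\item If $\ell(z)>0$, then $z$ is primitive if and only if $(\ell(z),\bar z)$ is admissible for $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) A primitive homogeneous trade is certainly minimal. Conversely, a minimal homogeneous trade $z$ has entries in $[-2w,2w]$ by Lemma~\ref{l:reduced}. Any trade $y\sqsubseteq z$ satisfies $n|\ell(y)|=|r\cdot y|\le2kw^2<n$, so it is homogeneous and equals $0$ or $z$.

(b) Suppose $z$ is primitive. Then $z$ is reduced, which gives (ii). Lemmas~\ref{l:signs}(a) and~\ref{l:pair} give (i), and Proposition~\ref{p:lift} gives (iii).

Conversely, suppose $(\ell(z),\bar z)$ is admissible. Then $z$ is reduced by Lemma~\ref{l:reduced}. If $y\sqsubseteq z$ were a trade other than $0$ and $z$, then applying Lemma~\ref{l:signs}(b) to $y$ and to $z-y$ would give $0<\ell(y)<\ell(z)$. By Proposition~\ref{p:lift}, this contradicts (iii).
\end{proof}

\begin{example}\label{e:graver}
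Let $r=(0,2,4,5)$, so that $N=450$, and take $n=451$. Both
$$z=(177,101,-276,0)\qquad\text{and}\qquad z'=(177,100,-273,-2)$$
are reduced trades of length $2$ with $g(z)=g(z')=2$. For $m=1$, the congruence \eqref{eq:congruence} reads $451+5y_3'\equiv0\pmod 2$. It has no solution with $y'\sqsubseteq z$, so $z$ is primitive. For $z'$ we may take $y_3'=-1$, and indeed
$$z'=(89,49,-136,-1)+(88,51,-137,-1)$$
is a sum of two trades.
\end{example}

Theorem~\ref{t:graver} also yields a recursive construction. For $a<b$, put
$$\Phi_{ab}(z)=z+\frac{\rho\,\ell(z)}{r_b-r_a}\,(e_a-e_b).$$
This is a length-preserving bijection from the trades of $M_n$ to those of $M_{n+\rho}$. A map of this form with $(a,b)=(0,k)$ is used for minimal presentations in \cite{minpres}, and the three maps for $k=2$ appear in \cite{ho}.

\begin{cor}\label{c:recursion}
Suppose $n>N$. If $z\in\Gr(M_n)$ has positive length, and $a,b$ are heavy with $z_a>0>z_b$, then $\Phi_{ab}(z)\in\Gr(M_{n+\rho})$. If $n>N+k\rho$, then every element of $\Gr(M_{n+\rho})$ of positive length arises in this way.
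\end{cor}

\begin{proof}
The trades $z$ and $\Phi_{ab}(z)$ have the same length and profile, so the first claim follows from Theorem~\ref{t:graver}. For the second, let $z'\in\Gr(M_{n+\rho})$ have positive length. Lemma~\ref{l:pair} gives $a<b$ with
$$\min(z_a',-z_b')\ge 2w+\frac{\rho\,\ell(z')}{r_b-r_a}.$$
Hence $\Phi_{ab}^{-1}(z')$ has the same length and profile as $z'$, and so is primitive.
\end{proof}

To state the counting theorem, call a set of pairs a \emph{full chain} if it can be listed as $(a_1,b_1),\ldots,(a_k,b_k)$, where $(a_1,b_1)=(0,k)$ and each pair is obtained from the previous one by either increasing $a$ by one or decreasing $b$ by one. There are $2^{k-1}$ full chains, and each ends at a pair of the form $(j-1,j)$.

\begin{thm}\label{t:count}
Fix a residue class modulo $\rho$ that is coprime to $d$. For all $n>2k^2r_k^2$ in this class, $|\Gr(M_n)|$ is given by a single polynomial in $n$ of degree $k-1$. Its leading coefficient is the same for every class, and equals
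$$\gamma=\frac{2}{(k-1)!}\sum_{C}\ \prod_{(a,b)\in C}\frac{d}{r_b-r_a},$$
where $C$ ranges over the full chains.
\end{thm}

\begin{proof}
By Theorem~\ref{t:graver}, the homogeneous trades contribute a constant. The rest of $|\Gr(M_n)|$ is twice the sum, over a fixed finite set of admissible pairs $(L,p)$, of the number of trades of length $L$ and profile $p$.

Fix such a pair. The vectors of length $L$ and profile $p$ are the vectors $p+x$, where $x$ has length $s=L-\ell(p)$ and
$$x_i\ge0\text{ if }p_i=2w,\qquad x_i\le0\text{ if }p_i=-2w,\qquad x_i=0\text{ otherwise}.$$
These vectors $x$ fall into finitely many types $(u,C)$, because the absolute values of the entries of $u$ sum to $|s|$. For $x$ of type $(u,C)$, the vector $p+x$ is a trade of $M_n$ exactly when
\begin{equation}\label{eq:count}
\sum_{(a,b)\in C}(r_b-r_a)\,x_{ab}=nL+r\cdot(p+u).
\end{equation}

We claim that the right hand side is positive. First, $r\cdot p\ge-2kw^2$. Next, $r\cdot u\ge0$ if $s\ge0$. If $s<0$, then $|s|<\ell(p)\le2kw$, and so $r\cdot u\ge-2kw^2$. The claim follows since $n>N\ge4kw^2$. Thus \eqref{eq:count} has no solutions if $C$ is empty. Otherwise, Theorem~\ref{t:denumerant} shows that for $n>N$ in our class, its number of positive solutions is a polynomial in $n$ of degree less than $|C|\le k$. Summing these polynomials proves that $|\Gr(M_n)|$ is a polynomial of degree at most $k-1$.

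Only types with $|C|=k$ contribute to the coefficient of $n^{k-1}$. For these, every index is heavy. By admissibility,
$$p=2w(e_0+\cdots+e_{j-1}-e_j-\cdots-e_k)$$
for some $1\le j\le k$, and $g(p)=d$. Since trade lengths are multiples of $d$, inequality \eqref{eq:length} leaves only $L=d$. Each of these $k$ pairs $(d,p)$ is in fact admissible. Condition (i) is clear, (ii) follows from \eqref{eq:trade} with $r_{j-1}<c<r_j$, and (iii) holds because $\gcd(n,d)=1$.

For this $p$, a type has $|C|=k$ exactly when $C$ is a full chain ending at $(j-1,j)$. Each such chain occurs with exactly one vector $u$. Indeed, the terms set aside precede the matched pair $(0,k)$, so $u=se_0$ if $s\ge0$ and $u=se_k$ if $s<0$. The pairs of a full chain form a spanning tree on $\{0,\ldots,k\}$, so the coefficients in \eqref{eq:count} have greatest common divisor $d$. Dividing \eqref{eq:count} by $d$ and applying Theorem~\ref{t:denumerant}, we find that this type contributes
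$$\frac{n^{k-1}}{(k-1)!}\prod_{(a,b)\in C}\frac{d}{r_b-r_a}+O(n^{k-2})$$
trades. Summing over the full chains and doubling gives $\gamma$.
\end{proof}

\begin{example}\label{e:count}
If $r=(0,da,d(a+b))$ with $\gcd(a,b)=1$, then $\rho=dab(a+b)$ and
$$\gamma=\frac{2}{a+b}\Bigl(\frac1a+\frac1b\Bigr)=\frac2{ab}.$$
These are the period and leading coefficient in \cite[Theorem~1.1]{ho}. If $r=(0,1,3,7)$, then
$$\gamma=\frac17\Bigl[\frac13\Bigl(1+\frac12\Bigr)+\frac16\Bigl(\frac12+\frac14\Bigr)\Bigr]=\frac5{56}.$$
If $r_i=i$ for all $i$, then every full chain has product $1/k!$, which gives the formula in the introduction.
\end{example}

\begin{remark}\label{r:compare}
The set $\Gr(M_n)$ is definable in parametric Presburger arithmetic. The bare fact that its size is eventually quasipolynomial therefore follows from the general theorem of Bogart, Goodrick and Woods \cite{bgw}, which they applied to families of semigroups in \cite{bgw2}. That theorem does not supply a description of the basis, nor the degree, leading coefficient, period or starting point found here. For $k=2$, Howard and O'Neill \cite{ho} obtain all of these, with a sharp bound on $n$ that is better than ours.
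\end{remark}

\begin{remark}\label{r:bound}
The exponent of $r_k$ in Theorem~\ref{t:graver} cannot be lowered for any $k$, as an example from \cite{ho} shows. Suppose the $r_i$ include $0$, $a$ and $w=a+b$, where $a$ and $b$ are coprime. In these three coordinates, $(b,-a-b,a)$ is a minimal homogeneous trade. For $n=a(b-1)$, it is the sum of the trades $(b,1-b,0)$ and $(0,-a-1,a)$, so it is not primitive. Taking $b=a+1$ gives a failure of Theorem~\ref{t:graver}(a) at $n=(w-1)^2/4$.
\end{remark}

\section{Applications to extremal size and Gr\"obner bases}\label{sec:applications}

We first compare shifted monoids with arbitrary numerical monoids.

\begin{cor}\label{c:extremal}
Fix $k\ge2$. As $B\to\infty$, the largest size of the Graver basis of a numerical monoid with $k+1$ generators, all at most $B$, is $\Theta(B^{k-1})$. Every shifted family attains this order.
\end{cor}

\begin{proof}
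The lower bound is Theorem~\ref{t:count}. For the upper bound, let $M=\langle m_0,\ldots,m_k\rangle$ and $m=m_k$. By Lemma~\ref{l:lambert}, the entries of a primitive trade lie in $[-2m,2m]$. Deleting the last coordinate identifies the trades with a sublattice of $\ZZ^k$ that has index $m$ and contains $m\ZZ^k$. Each integer translate of $\{1,\ldots,m\}^k$ contains exactly $m^{k-1}$ points of this sublattice. Hence $|\Gr(M)|\le5^km^{k-1}$.
\end{proof}

We now turn to Gr\"obner bases. The toric ideal of $M$ is generated by the binomials $X^{z^+}-X^{z^-}$, as $z$ ranges over the trades.

\begin{defn}\label{d:ugb}
The \emph{universal Gr\"obner basis} $\UGB(M)$ is the set of trades $z$ whose binomial appears, up to sign, in some reduced Gr\"obner basis of the toric ideal of $M$.
\end{defn}

We use the following criterion of Sturmfels and Thomas.

\begin{thm}[{\cite{st}; see \cite[Chapters~4 and~7]{sturmfels}}]\label{t:edge}
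One has $\UGB(M)\subset\Gr(M)$. A trade $z$ whose entries have greatest common divisor $1$ lies in $\UGB(M)$ if and only if the segment $[z^+,z^-]$ is an edge of the convex hull of the factorizations of $\sum m_iz_i^+$.
\end{thm}

\begin{thm}\label{t:ugb}
As $n\to\infty$, we have $|\UGB(M_n)|=\Theta(n)$ if $k=2$, and $|\UGB(M_n)|=\Theta(n^2)$ if $k\ge3$.
\end{thm}

\begin{proof}
Put $\kappa=\min(k,3)$. We must show that the size is $\Theta(n^{\kappa-1})$.

For the upper bound, let $z\in\UGB(M_n)$. Suppose $z$ has three heavy positive entries, and let $h$ be the trade \eqref{eq:circuit} on their indices. Then $z^+$ is the midpoint of the factorizations $z^++h$ and $z^+-h$, contrary to Theorem~\ref{t:edge}. The same argument applies to negative entries, so $z$ has at most $\kappa+1$ heavy indices. In the proof of Theorem~\ref{t:count}, such profiles only give types with $|C|\le\kappa$. They therefore account for $O(n^{\kappa-1})$ trades.

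For the lower bound, we use only the indices $0,\ldots,\kappa$. Let $d'=\gcd(r_1,\ldots,r_\kappa)$ and $\delta=d'/\gcd(n,d')$. Every trade supported on these indices has length divisible by $\delta$. Consider the vectors
$$z=\delta e_0+x_1(e_1-e_2)+\sum_{i=2}^{\kappa}x_i(e_0-e_i),$$
where $x_1,\ldots,x_\kappa$ are positive integers satisfying
$$(r_2-r_1)x_1+\sum_{i=2}^\kappa r_ix_i=n\delta.$$
These are distinct trades of length $\delta$. The entries of each have greatest common divisor $1$, as otherwise we could divide to get a shorter trade. The coefficients of the last equation have greatest common divisor $d'$, which divides $n\delta$. By Theorem~\ref{t:denumerant}, there are $\Theta(n^{\kappa-1})$ such trades. It remains to show that each of them gives an edge.

Let $\beta$ be the element factored by $z^+$ and $z^-$. The factorizations of $\beta$ supported on $\{0,\ldots,\kappa\}$ span a face of the convex hull of all its factorizations, so it suffices to work in that face. Choose $c$ with $r_1<c<r_2$, and for a factorization $u$ in the face, put
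$$A(u)=\sum_{i=0}^1(c-r_i)u_i\ge0,\qquad B(u)=\sum_{i=2}^\kappa(r_i-c)u_i\ge0.$$
The numbers $A_0=A(z^+)$ and $B_0=B(z^-)$ are positive, and $A_0+B_0=(n+c)\delta$ by \eqref{eq:trade}. The trade $u-z^-$ has length $t\delta$ for some $t\in\ZZ$, so \eqref{eq:trade} also gives
$$A(u)-B(u)=tA_0+(t-1)B_0.$$
If $t\ge1$ then $A(u)\ge A_0$, and if $t\le0$ then $B(u)\ge B_0$. Hence
$$\frac{A(u)}{A_0}+\frac{B(u)}{B_0}\ge1,$$
with equality exactly when $t=1$ and $B(u)=0$, or $t=0$ and $A(u)=0$. A factorization of $\beta$ supported on two given indices is determined by its length. So equality holds exactly at $z^+$ and $z^-$, and $[z^+,z^-]$ is an edge.
\end{proof}

\begin{remark}\label{r:relative}
Since $k$ is arbitrary, Theorems~\ref{t:count} and~\ref{t:ugb} show that no single polynomial in $|\UGB(M)|$ bounds $|\Gr(M)|$ for all numerical monoids $M$. Tatakis and Thoma \cite{tt} proved the corresponding statement for the class of all toric ideals.
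\end{remark}

The proof of Theorem~\ref{t:ugb} gives only the order of growth, and Remark~\ref{r:bound} says nothing about the factor $k^2$ in our bound. We leave both refinements open.

\begin{prob}\label{pr:open}
Find the leading term of $|\UGB(M_n)|$. Decide whether Theorem~\ref{t:graver} holds for $n>c\,r_k^2$ with a constant $c$ independent of $k$.
\end{prob}

\end{document}
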